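\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumerate}
\usepackage[T1]{fontenc}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pm}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\Aa}{\boldsymbol a}
\newcommand{\Bb}{\boldsymbol b}
\newcommand{\Kk}{\boldsymbol K}
\newcommand{\vv}{\boldsymbol v}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Ld}{\mathrm L}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Lip}{\operatorname{Lip}}
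\newcommand{\one}{\mathds 1}
\newcommand{\cov}[2]{\operatorname{Cov}\left[#1;#2\right]}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

\title[A short proof of Bourgain's decay estimate]{A short proof of Bourgain's decay estimate\\ in stochastic homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The ensemble average of the solution of a random elliptic equation solves a deterministic equation whose coefficient is a convolution operator. Extending work of Bourgain and of Kim and Lemm, Duerinckx, Lemm, and Pagano showed that, for weakly random continuum coefficients with stretched exponential mixing, the kernel of this operator decays almost like $|x|^{-3d}$. We give a short proof of their theorem. Space is cut into geometrically growing shells around the two arguments of the kernel. At this resolution the perturbation series can be summed with absolute values, and the exponent $3d$ comes from a parity count. Neither disjointification nor stochastic calculus is used. The proof removes a logarithmic factor, needs only an algebraic mixing rate, and also covers Gaussian coefficients with power-law correlations.
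\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $d\ge2$ and let $\Aa:\R^d\times\Omega\to\R^{d\times d}$ be a stationary random coefficient field on a probability space $(\Omega,\Pm)$ such that, almost surely,
\begin{equation}\label{eq:ell}
e\cdot\Aa(x)e\ge\tfrac1{C_0}|e|^2,\qquad|\Aa(x)e|\le C_0|e|,\qquad x,e\in\R^d.
\end{equation}
For a deterministic source $f\in\Ld^2(\R^d)^d$, let $u$ be the $\dot H^1(\R^d)$ solution of
\begin{equation}\label{eq:pde}
-\nabla\cdot\Aa\nabla u=\nabla\cdot f.
\end{equation}
This note concerns the equation satisfied by the average $\E[u]$. Write $P=\E$ and $P^\bot=\Id-\E$. For $g\in\Ld^2(\R^d)^d$, the Lax--Milgram lemma provides a unique gradient field $\Psi g\in\Ld^2(\R^d\times\Omega)^d$ with
\begin{equation}\label{eq:Psi}
P\Psi g=0,\qquad\nabla\cdot P^\bot\Aa(g+\Psi g)=0,
\end{equation}
and one sets
\begin{equation}\label{eq:A}
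\bar\Ac(\nabla)g:=\E[\Aa(g+\Psi g)].
\end{equation}
This is the operator studied in~\cite{DLP}; it goes back to Conlon and Naddaf~\cite{CN} and to Sigal~\cite{Sigal}. By stationarity it commutes with translations, and we denote its Fourier symbol by $\bar\Ac(i\xi)$. Applying first $P^\bot$ and then $P$ to~\eqref{eq:pde} gives
\[-\nabla\cdot\bar\Ac(\nabla)\nabla\E[u]=\nabla\cdot f.\]
The faster the kernel of $\bar\Ac(\nabla)$ decays, the smoother its symbol is, and the higher the order to which $\E[u]$ can be homogenized; see~\cite{DGL}.

For i.i.d.\@ coefficients on $\Z^d$ with small contrast $\delta$, Bourgain~\cite{B} obtained the decay exponent $2d-O(\delta)$, which Kim and Lemm~\cite{KL} improved to $3d-O(\delta)$. Duerinckx, Lemm, and Pagano~\cite[Theorem~3.1]{DLP} proved the latter decay in the continuum under stretched exponential $\alpha$-mixing. All three proofs expand $\bar\Ac(\nabla)$ into oscillatory sums over paths and discard certain ``reducible'' paths. Their main difficulty is to do so without destroying the cancellations of the singular integrals, and they overcome it by Bourgain's disjointification lemma. Stochastic calculus can replace that lemma when the law of the coefficients allows it. Malliavin calculus is used in~\cite{DLP} for Gaussian fields. On the lattice, Conlon and Dabkowski~\cite{CD} use covariance formulas and weighted Calder\'on--Zygmund estimates to get an exponent above $d$ at any contrast. Very recently, Bhagwati and Lemm~\cite{BL} combined Glauber calculus with inclusion--exclusion to reach the sharp exponent $3d$ for i.i.d.\@ coefficients with small contrast on $\Z^d$, $d\ge3$.

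We give a proof of~\cite[Theorem~3.1]{DLP} in which this difficulty does not arise. To estimate the kernel between two points $x,y$ at distance $L$, we proceed as follows.
\begin{enumerate}[---]
\item We cut $\R^d$ into cells of geometrically growing size, first around $x$ and around $y$, then around both. The cells are the vertices of a tree with three legs, in which $x$ and $y$ are at distance about $\log_2L$. Between two cells at distance $D$, the singular integral has $\Ld^2$ norm $O(2^{-dD})$. All its cancellations are contained in this bound, and paths \emph{in the tree} can be summed with absolute values.
\smallskip\item Consider a cell that lies between $x$ and $y$ and that a given path does not visit. If the path jumps over it only once, its contribution is a covariance between the two sides of the cell, which is small by mixing. Otherwise, by parity, the path jumps over it at least three times. The paths that matter are thus about three times as long as the geodesic, and this turns $L^{-d}$ into $L^{-3d}$.
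\end{enumerate}
Besides the Calder\'on--Zygmund theorem for a constant-coefficient operator, the only input is the classical covariance inequality for $\alpha$-mixing.

Several ingredients have precedents. Reducible paths were introduced in~\cite{B}, and the explanation of $3d$ by three connections between $x$ and $y$ is found in~\cite{KL} and~\cite[Remark~5.3]{DLP}. The closest earlier argument is that of~\cite{BL}, where it is observed that an unvisited shell must be crossed three times, and where the crossing kernels are separated by Fourier inversion. The shells of~\cite{BL} all have radius comparable to $L$, and the sums on their two sides are then handled by Glauber calculus. Estimating a singular integral between dyadic annuli is a standard route to Stein's inequality with power weights~\cite{Stein}. What is new here is to count crossings at all scales around both endpoints at once, after which only a geometric series is left to sum.

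\subsection*{Plan of the paper}
Section~\ref{sec:main} contains the statements. Section~\ref{sec:det} introduces the perturbation series and the tree, and the main theorem is proved in Section~\ref{sec:mix}. Section~\ref{sec:gauss} gives the one modification needed for Gaussian coefficients.

\subsection*{Notation}
We write $Q(x)=x+[-\frac12,\frac12)^d$, $B(x,r)$ for the open ball, $\langle x\rangle=1+|x|$, and $q'=\frac q{q-1}$, so that $qq'=q+q'=\frac{q^2}{q-1}$. The operator norm on $\Ld^q(\R^d)^d$ is $\|\cdot\|_{q\to q}$, and $\langle\phi,\psi\rangle=\E\int_{\R^d}\phi\cdot\psi$. The letter $C$ denotes constants that depend only on $d$ and $C_0$ and may change from line to line.

\section{Main results}\label{sec:main}

\subsection{Statistical assumptions}
Throughout, $\Aa$ is jointly measurable, has shift-invariant finite-dimensional laws, and satisfies~\eqref{eq:ell}. We consider two settings.
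\begin{enumerate}
\item[\textbf{(M)}] \emph{Mixing setting, with exponent $0<\beta\le2d$.} For all $z\in\R^d$ and $r\ge1$, and all events $E\in\sigma(\Aa|_{B(z,r)})$ and $F\in\sigma(\Aa|_{\R^d\setminus B(z,4r)})$,
\[|\Pm[E\cap F]-\Pm[E]\Pm[F]|\le C_0r^{-\beta}.\]
\item[\textbf{(G)}] \emph{Gaussian setting, with exponent $\gamma>0$.} We have $\Aa(x)=A_0(G(x))$, where $A_0\in C^1(\R^\kappa;\R^{d\times d})$ and $G$ is a stationary centered $\R^\kappa$-valued Gaussian field. Its covariance $c(x)=\E[G(x)\otimes G(0)]$ is continuous and satisfies $|c(x)|\le C_0\langle x\rangle^{-\gamma}$.
\end{enumerate}

\subsection{Decay estimates}

\begin{theor}\label{th:mix}
Assume \emph{\textbf{(M)}}. There is $K<\infty$, depending only on $d$ and $C_0$, with the following property. Suppose that $\|\Aa-\Aa_0\|_{\Ld^\infty(\R^d\times\Omega)}\le\delta$ for some constant matrix $\Aa_0$ and some $0<\delta\le\frac1K$. Then
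\[\bar\Ac(\nabla)=\E[\Aa]+\delta\,\bar\Bc(\nabla),\]
where for all $x,y\in\R^d$, both for $q=2$ and for all $1+\delta K<q<\frac1{\delta K}$,
\begin{equation}\label{eq:main}
\|\one_{Q(x)}\bar\Bc(\nabla)\one_{Q(y)}\|_{q\to q}\le\delta K\tfrac{q^2}{q-1}\langle x-y\rangle^{\delta K-d-\beta}.
\end{equation}
Moreover, the symbol of $\bar\Ac(\nabla)$ belongs to $C_b^s(i\R^d)$ for all $0\le s<\beta-\delta K$.
\end{theor}

\begin{theor}\label{th:gauss}
Assume \emph{\textbf{(G)}}. There is $K<\infty$, depending only on $d$ and $C_0$, with the following property. Suppose that $\sup|A_0-\Aa_0|\le\delta$ and $\Lip(A_0)\le\delta$ for some constant matrix $\Aa_0$ and some $0<\delta\le\frac1K$. Then the conclusions of Theorem~\ref{th:mix} hold with $\beta=\gamma\wedge2d$.
\end{theor}

\begin{rem}[Comparison with~\cite{DLP}]$ $
\begin{enumerate}[(a)]
\item Theorem~3.1 of~\cite{DLP} assumes that the $\alpha$-mixing coefficient of any two sets at distance $r$ is at most $C_0\exp(-r^\gamma/C_0)$. This implies \textbf{(M)} with $\beta=2d$ and a constant depending on $d,\gamma,C_0$. Theorem~\ref{th:mix} then gives that result, with the same range of $q$, the same prefactor, and the same exponent $\delta K-3d$. The additional factor $\log(2+|x-y|)^K$ in~\cite{DLP}, which we read as being at least $1$, is not needed. Algebraic mixing rates were left open in~\cite[Section~5.2]{DLP}.
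\item The decomposition is written in~\cite{DLP} with $\Aa_0$ in place of $\E[\Aa]$, and it is proved there under the normalization $\Aa_0=\E[\Aa]$. Another choice of $\Aa_0$ adds to $\bar\Bc(\nabla)$ a constant matrix of norm at most $1$. This has no effect when $Q(x)\cap Q(y)=\varnothing$. For $x=y$ the normalization is necessary, as a deterministic constant $\Aa\ne\Aa_0$ shows.
\item Theorem~\ref{th:gauss} contains~\cite[Theorem~3.2]{DLP}. That result assumes smallness of $A_0-\Aa_0$ in $C^2_b$, $\gamma\ne d$, and a factorization $c=c_0*c_0$ with a decaying $c_0\in\Ld^2$ that implies \textbf{(G)}.
\item We do not treat the weak correctors of~\cite{DLP}. Nor do we remove the loss $\delta K$ in the exponent, as~\cite{BL} does in the discrete i.i.d.\@ case.
\end{enumerate}
\end{rem}

\section{Deterministic estimates}\label{sec:det}

\subsection{Representation formula}
Put $\Aa_*:=\E[\Aa]$ and $\Aa=\Aa_*+\delta\Bb$, so that $|\Bb|\le2$ and $\E[\Bb]=0$. The constant matrix $\Aa_*$ satisfies~\eqref{eq:ell}. Hence the operator
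\[\Kk:=\nabla(-\nabla\cdot\Aa_*\nabla)^{-1}\nabla\cdot,\]
whose symbol is $-\xi\otimes\xi/(\xi\cdot\Aa_*\xi)$, has norm at most $C_0$ on $\Ld^2$. Equation~\eqref{eq:Psi} reads $-\nabla\cdot\Aa_*\Psi g=\delta\nabla\cdot P^\bot\Bb(g+\Psi g)$, that is, $\Psi g=\delta\Kk P^\bot\Bb(g+\Psi g)$. For $2C_0\delta<1$, we solve this by a Neumann series in $\Ld^2(\R^d\times\Omega)^d$ and insert the result in~\eqref{eq:A}, which gives
\begin{equation}\label{eq:series}
\bar\Bc(\nabla)=\sum_{n\ge1}\delta^n\Bc_n,\qquad\Bc_n:=P\Bb(\Kk P^\bot\Bb)^nP.
\end{equation}
Random fields will be measured in the norm
\[\tn{g}_q:=\operatorname*{ess\,sup}_{\omega\in\Omega}\|g(\cdot,\omega)\|_{\Ld^q(\R^d)}.\]
For this norm, $\Bb$, $\Bb^T$, and $P^\bot$ are bounded by $2$, and a deterministic operator is bounded by its norm on $\Ld^q(\R^d)^d$.

\subsection{Singular convolution operator $\Kk$}
We use two classical facts about $\Kk$. The first is the Calder\'on--Zygmund estimate (see e.g.~\cite[Theorem~6.2.7]{Grafakos}),
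\begin{equation}\label{eq:CZ}
\|\Kk\|_{q\to q}\le Cqq',\qquad1<q<\infty.
\end{equation}
The second is that, away from the origin, the kernel $\Kk(h)$ is the Hessian of the Green's function of $-\nabla\cdot\Aa_*\nabla$. It is therefore smooth and homogeneous of degree $-d$, with bounds depending only on $d,C_0$. Multiply it by a cut-off in $C_c^\infty(\R^d\setminus\{0\})$ that equals $1$ for $\frac1{16}\le|h|\le2$. Fourier inversion and scaling then provide a matrix-valued function $k$ with $\int|k|\le C$ such that, for all $r>0$,
\begin{equation}\label{eq:Fourier}
\Kk(h)=r^{-d}\int_{\R^d}e^{i\xi\cdot h/r}k(\xi)\,d\xi\qquad\text{whenever }\tfrac r{16}\le|h|\le2r.
\end{equation}

\subsection{A tree of balls}\label{sec:tree}
Fix $1<q<\infty$ and $x,y\in\R^d$ with $L:=|x-y|\ge4\sqrt d$. Let $N\ge1$ be the integer such that $\sqrt d\le4^{-N}L<4\sqrt d$, and set $r_j:=4^{j-N}L\ge4^j$ for $j\ge0$. Let $\Tc$ be the family of balls
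\[B(x,r_j)\text{ and }B(y,r_j)\quad(0\le j<N),\qquad\qquad B(\tfrac{x+y}2,r_j)\quad(j\ge N).\]
We call $j$ the \emph{level} of such a ball, and write $r_v$ for the radius of $v\in\Tc$. Each ball $v$ lies in exactly one ball of the next level, its \emph{parent}, and is at distance at least $r_v$ from the complement of that parent.

Joining each ball to its parent makes $\Tc$ a tree. It consists of a segment of length $2N$ from $v_x:=B(x,r_0)$ to $v_y:=B(y,r_0)$, with a half-line attached at its midpoint. Let $D(v,w)$ be the graph distance, and let $v\vee w$ be the smallest ball of $\Tc$ containing $v$ and $w$. Then
\begin{equation}\label{eq:D}
r_{v\vee w}^2=4^{D(v,w)}\,r_vr_w.
\end{equation}
The \emph{cell} $A_v$ is the ball $v$ with its children removed. The cells form a partition of $\R^d$, with $|A_v|\le Cr_v^d$, $Q(x)\subset A_{v_x}$, and $Q(y)\subset A_{v_y}$. Finally, we define
\begin{equation}\label{eq:Lambda}
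\Lambda(v,w):=\Big(\frac{r_v}{r_w}\Big)^{\frac dq-\frac d2}\mu(v,w)\,2^{-dD(v,w)},\qquad
\mu(v,w):=\begin{cases}qq'&\text{if }D(v,w)\le1,\\1&\text{if }D(v,w)\ge2.\end{cases}
\end{equation}

\begin{lem}\label{lem:block}
For all $v,w\in\Tc$,
\begin{equation}\label{eq:block}
\|\one_{A_v}\Kk\one_{A_w}\|_{q\to q}\le C\Lambda(v,w).
\end{equation}
If $D(v,w)\ge2$, then, with $r:=r_{v\vee w}$,
\begin{equation}\label{eq:far}
\Lambda(v,w)=r_v^{d/q}\,r_w^{d/q'}\,r^{-d},\qquad\text{and}\qquad\tfrac r{16}\le|z-z'|\le2r\quad\text{for }z\in A_v,\ z'\in A_w.
\end{equation}
\end{lem}

\begin{proof}
If $D(v,w)\le1$, then $\Lambda(v,w)\ge4^{-d}qq'$, and~\eqref{eq:block} follows from~\eqref{eq:CZ}.

Let $D(v,w)\ge2$. The identity in~\eqref{eq:far} is a rewriting of~\eqref{eq:D}, and $|z-z'|\le2r$ because both points lie in $v\vee w$. If neither of $v,w$ contains the other, then $r=L$ and they lie in the two different balls of level $N-1$, which are at distance $\frac L2$. Otherwise, say $v\subset w$. Then $v$ lies in a grandchild of $w$. This grandchild is at distance at least $\frac r{16}$ from the complement of its parent, and that complement contains $A_w$. This proves~\eqref{eq:far}. In particular $|\Kk(z-z')|\le Cr^{-d}$ on $A_v\times A_w$, and H\"older's inequality bounds the left-hand side of~\eqref{eq:block} by $Cr^{-d}|A_v|^{1/q}|A_w|^{1/q'}\le C\Lambda(v,w)$.
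\end{proof}

\section{Mixing setting}\label{sec:mix}

In this section we prove Theorem~\ref{th:mix}. We use \textbf{(M)} only through Ibragimov's inequality~\cite{Ib} (see also~\cite[Section~1.2]{Doukhan}): bounded real random variables $F,H$ satisfy $|\cov FH|\le4\alpha\|F\|_{\Ld^\infty}\|H\|_{\Ld^\infty}$, where $\alpha$ is the $\alpha$-mixing coefficient of the $\sigma$-algebras they generate. For complex $F,H$ we write $\cov FH=\E[FP^\bot H]$. If one of them is $\sigma(\Aa|_{B(z,r)})$-measurable and the other is $\sigma(\Aa|_{\R^d\setminus B(z,4r)})$-measurable, with $r\ge1$, we thus have
\begin{equation}\label{eq:cov}
|\cov FH|\le16\,C_0r^{-\beta}\|F\|_{\Ld^\infty(\Omega)}\|H\|_{\Ld^\infty(\Omega)}.
\end{equation}

\subsection{Path decomposition}
We keep the notation of Section~\ref{sec:tree}. Fix $n\ge1$, and fix bounded deterministic vector fields $\phi,\psi$ that vanish outside $Q(x),Q(y)$, respectively, with $\|\phi\|_{\Ld^{q'}}=\|\psi\|_{\Ld^q}=1$. A \emph{path} is any sequence $\vv=(v_0,\ldots,v_n)$ in $\Tc$ with $v_0=v_x$ and $v_n=v_y$; consecutive terms need not be neighbors. With $\Bb_v:=\one_{A_v}\Bb$, its \emph{contribution} and its \emph{length} are
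\[T(\vv):=\big\langle\phi,\Bb_{v_0}(\Kk P^\bot\Bb_{v_1})\cdots(\Kk P^\bot\Bb_{v_n})\psi\big\rangle,\qquad\ell(\vv):=\sum_{i=1}^nD(v_{i-1},v_i).\]
As $j\uparrow\infty$, the finite sum of the $\Bb_v$'s of level at most $j$ converges to $\Bb$ strongly as an operator on $\Ld^2(\R^d\times\Omega)^d$. Hence
\begin{equation}\label{eq:paths}
|\langle\phi,\Bc_n\psi\rangle|\le\sum_{\vv}|T(\vv)|.
\end{equation}

We call \emph{shells} the $2N-2$ vertices of levels $1,\ldots,N-1$. Removing a shell $w$ splits $\Tc$ into two components, one containing $v_x$ and the other $v_y$. If $w=B(z,r_j)$, the cells of one component lie in $B(z,r_{j-1})$, and those of the other lie outside $B(z,4r_{j-1})$. A step $(v_{i-1},v_i)$ \emph{jumps over} $w$ if its ends are in different components.

\begin{defin}
A path $\vv$ is \emph{reducible at} a shell $w$ if it does not visit $w$ and jumps over $w$ exactly once. We denote by $m(\vv)$ the highest level of a shell at which $\vv$ is reducible, and we set $m(\vv)=0$ if there is none.
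\end{defin}

\begin{lem}\label{lem:count}
Every path satisfies $\ell(\vv)\ge6N-6n-4m(\vv)$.
\end{lem}

\begin{proof}
A step of length $D$ jumps over at most $D$ shells, so $\ell(\vv)$ is at least the total number of jumps over shells. The path visits at most $n-1$ of the $2N-2$ shells. It jumps over each of the others an odd number of times, since its endpoints lie on opposite sides. This number is at least $3$, except at the shells where $\vv$ is reducible. There it equals $1$, and there are at most $2m(\vv)$ such shells. Therefore
\[\ell(\vv)\ge3(2N-1-n)-4m(\vv)\ge6N-6n-4m(\vv).\qedhere\]
\end{proof}

\subsection{Contribution of a single path}

\begin{lem}\label{lem:path}
Every path satisfies
\[|T(\vv)|\le C^n\,4^{-\beta m(\vv)}\,2^{-d\ell(\vv)}\prod_{i=1}^n\mu(v_{i-1},v_i).\]
\end{lem}

\begin{proof}
Write $m=m(\vv)$ and $\Lambda_i=\Lambda(v_{i-1},v_i)$. The ratios of radii in~\eqref{eq:Lambda} telescope along the path, and $r_{v_0}=r_{v_n}$. The claim is therefore that
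\begin{equation}\label{eq:claim}
|T(\vv)|\le C^n4^{-\beta m}\Lambda_1\cdots\Lambda_n.
\end{equation}
Since $P^\bot$ commutes with indicators of cells, the $i$th factor $\Kk$ in $T(\vv)$ can be replaced by $\one_{A_{v_{i-1}}}\Kk\one_{A_{v_i}}$. For $m=0$, the bound~\eqref{eq:claim} follows by applying~\eqref{eq:block} $n$ times in the norm $\tn{\cdot}_q$.

Let $m\ge1$. Let $w$ be a shell of level $m$ at which $\vv$ is reducible, and let $(v_{i-1},v_i)$ be the step that jumps over it. We split $T(\vv)=\langle X,\Kk P^\bot Y\rangle$, where
\[X:=(\Bb_{v_{i-1}}^TP^\bot\Kk^*)\cdots(\Bb_{v_1}^TP^\bot\Kk^*)\Bb_{v_0}^T\phi,\qquad
Y:=\Bb_{v_i}(\Kk P^\bot\Bb_{v_{i+1}})\cdots(\Kk P^\bot\Bb_{v_n})\psi.\]
These fields vanish outside $A_{v_{i-1}}$ and $A_{v_i}$, respectively. By~\eqref{eq:block} and its dual,
\begin{equation}\label{eq:XY}
\tn X_{q'}\le C^i\prod_{j<i}\Lambda_j,\qquad\tn Y_q\le C^{n-i+1}\prod_{j>i}\Lambda_j.
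\end{equation}
As $D(v_{i-1},v_i)\ge2$, we may use~\eqref{eq:far} and~\eqref{eq:Fourier} with $r=r_{v_{i-1}\vee v_i}$. Setting $\hat X(\xi):=\int e^{i\xi\cdot z/r}X(z)\,dz$, and defining $\hat Y$ in the same way, we get
\begin{equation}\label{eq:sep}
T(\vv)=r^{-d}\sum_{a,b=1}^d\int_{\R^d}k_{ab}(\xi)\cov{\hat X_a(\xi)}{\hat Y_b(-\xi)}d\xi.
\end{equation}
By H\"older's inequality, almost surely,
\begin{equation}\label{eq:hat}
|\hat X(\xi)|\le Cr_{v_{i-1}}^{d/q}\tn X_{q'},\qquad|\hat Y(-\xi)|\le Cr_{v_i}^{d/q'}\tn Y_q.
\end{equation}
Now $X$ depends on the coefficient field only in the cells of $v_0,\ldots,v_{i-1}$, and $Y$ only in those of $v_i,\ldots,v_n$, because $P^\bot$ merely subtracts a deterministic field.\footnote{All $\sigma$-algebras are completed. For a bounded Borel set $U$, the integral of $\Bb$ over $U$ against a test function is a Bochner integral in $\Ld^2(\Omega)$ of $\sigma(\Aa|_U)$-measurable variables. Hence $\Bb|_U$ is $\sigma(\Aa|_U)$-measurable as a random element of $\Ld^2(U)$.} By reducibility these two groups of cells are on opposite sides of $w$. So~\eqref{eq:cov} applies with the radius $r_{m-1}\ge4^{m-1}$, and we obtain
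\[|T(\vv)|\le C4^{-\beta m}\,r_{v_{i-1}}^{d/q}r_{v_i}^{d/q'}r^{-d}\,\tn X_{q'}\tn Y_q=C4^{-\beta m}\Lambda_i\,\tn X_{q'}\tn Y_q,\]
where the equality is~\eqref{eq:far}. Together with~\eqref{eq:XY}, this gives~\eqref{eq:claim}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:mix}}\label{sec:proof}
There are three steps.

\step1 There is $C_1\ge C_0$, depending only on $d,C_0$, such that for all $n\ge1$, $1<q<\infty$, $0<\e\le1$, and $x,y\in\R^d$,
\begin{equation}\label{eq:Bn}
\|\one_{Q(x)}\Bc_n\one_{Q(y)}\|_{q\to q}\le C_1^n\,qq'\big(qq'+\tfrac1\e\big)^{n-1}\langle x-y\rangle^{3\e-d-\beta}.
\end{equation}

If $|x-y|<4\sqrt d$, this follows from $\|\Bc_n\|_{q\to q}\le(Cqq')^n$, which is a consequence of~\eqref{eq:CZ}. Otherwise we use the tree. By Lemma~\ref{lem:count}, and since $m(\vv)\le N$ and $\beta\le2d$,
\[4^{-\beta m(\vv)}\,2^{-(d-\e)\ell(\vv)}\le4^{3dn}\,4^{(2d-\beta)m(\vv)-3(d-\e)N}\le4^{3dn}\,4^{(3\e-d-\beta)N}.\]
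As $4^N$ is comparable to $\langle x-y\rangle$, Lemma~\ref{lem:path} yields
\[|T(\vv)|\le C^n\langle x-y\rangle^{3\e-d-\beta}\prod_{i=1}^n\mu(v_{i-1},v_i)\,2^{-\e D(v_{i-1},v_i)}.\]
At most three vertices of $\Tc$ lie at a given distance from a given vertex. Hence, for all $v\in\Tc$,
\[\sum_{w\in\Tc}\mu(v,w)\,2^{-\e D(v,w)}\le4qq'+3\sum_{D\ge2}2^{-\e D}\le5\big(qq'+\tfrac1\e\big).\]
We bound the factor with $i=n$ by $qq'$ and sum successively over $v_{n-1},\ldots,v_1$. By~\eqref{eq:paths}, taking the supremum over $\phi,\psi$ proves~\eqref{eq:Bn}.

\step2 Proof of~\eqref{eq:main}.

Take $K:=14C_1$ and $\e:=\frac13\delta K$. The assumption $\delta K\le1$ ensures $\e\le1$ and $2C_0\delta<1$. If $1+\delta K<q<\frac1{\delta K}$, then $q'<\frac2{\delta K}$, so that $qq'=q+q'\le\frac4{\delta K}$. The last bound also holds for $q=2$. In both cases,
\[C_1\delta\big(qq'+\tfrac1\e\big)\le\tfrac{7C_1}K=\tfrac12.\]
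Inserting~\eqref{eq:Bn} in~\eqref{eq:series} and summing the geometric series, we find
\[\|\one_{Q(x)}\bar\Bc(\nabla)\one_{Q(y)}\|_{q\to q}\le2C_1\delta\,qq'\,\langle x-y\rangle^{\delta K-d-\beta},\]
which implies~\eqref{eq:main}.

\step3 Regularity of the symbol.

Let $0\le s<\beta-\delta K$, let $\xi_0\in\R^d$, and let $g(z):=e^{i\xi_0\cdot z}\one_{Q(0)}(z)\,p$ for a unit vector $p\in\R^d$. By~\eqref{eq:main} with $q=2$,
\[\int_{\R^d}\langle z\rangle^s|\bar\Bc(\nabla)g(z)|\,dz\le C\sum_{z\in\Z^d}\langle z\rangle^{s+\delta K-d-\beta}<\infty.\]
The Fourier transform of $\bar\Bc(\nabla)g$ is therefore bounded in $C^s_b(\R^d)$, uniformly in $\xi_0$. This transform equals $\widehat{\one_{Q(0)}}(\xi-\xi_0)\,\bar\Bc(i\xi)p$, and $\widehat{\one_{Q(0)}}$ is smooth and does not vanish on the closed unit ball. Dividing by it shows that the symbol is bounded in $C^s(B(\xi_0,1))$, uniformly in $\xi_0$.\qed

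\section{Correlated Gaussian setting}\label{sec:gauss}

We turn to Theorem~\ref{th:gauss} and set $\beta=\gamma\wedge2d$. Now $\Bb=B_0(G)$ with $B_0\in C^1$, $|B_0|\le2$, and $\Lip(B_0)\le1$. Assumption \textbf{(M)} was used only for the case $m\ge1$ of Lemma~\ref{lem:path}, so it suffices to prove~\eqref{eq:claim} in that case. We keep the notation of that proof.

\step1 Reduction to finitely many Gaussian variables.

For $0<h\le d^{-1/2}$, let $\Bb^h(z):=B_0(G(h\lfloor z/h\rfloor))$, with the integer part taken in each coordinate. Since $c$ is continuous, $\sup_z\E[|\Bb^h(z)-\Bb(z)|^2]\to0$ as $h\downarrow0$. As $|\Bb^h|\le2$, it follows that $\Bb^h\to\Bb$ strongly as operators on $\Ld^2(\R^d\times\Omega)^d$. It is thus enough to prove~\eqref{eq:claim} with $\Bb^h$ in place of $\Bb$, uniformly in $h$. Then $X$ and $Y$ are $C^1$ functions of $(G(p))_{p\in I}$ and $(G(p))_{p\in J}$, respectively, where $I,J\subset h\Z^d$ are finite sets at distance at least $3r_{m-1}-2\ge r_{m-1}$.

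\step2 Covariance inequality.

Let $Z$ be a centered Gaussian vector with covariance matrix $\Sigma$, and let $Z'$ be an independent copy. For real $C^1$ functions $F,H$ with bounded gradients, the Gaussian covariance identity~\cite{HPS} states that
\[\cov{F(Z)}{H(Z)}=\int_0^1\E\big[\nabla F(Z)\cdot\Sigma\,\nabla H(tZ+\sqrt{1-t^2}\,Z')\big]dt.\]
Take $Z=(G(p))_{p\in I\cup J}$, and let $\Lip_\infty$ denote the Lipschitz constant with respect to the norm $\max_p|Z_p|$. By duality, $\sum_p|\nabla_{Z_p}F|\le\Lip_\infty(F)$. If $F$ depends only on the variables indexed by $I$, and $H$ only on those indexed by $J$, we deduce
\begin{equation}\label{eq:covG}
|\cov{F(Z)}{H(Z)}|\le C_0r_{m-1}^{-\beta}\Lip_\infty(F)\Lip_\infty(H).
\end{equation}
For complex $F,H$, the same holds with an additional factor $4$.

\step3 Conclusion.

For a function $g$ of $Z$ with values in $\Ld^q(\R^d)^d$, replace $\tn g_q$ by the stronger norm
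\[\sup_Z\|g(Z)\|_{\Ld^q}+\Lip_\infty(g).\]
For this norm, $P^\bot$ is bounded by $2$, multiplication by $\Bb^h_v$ or by its transpose is bounded by $3$, and deterministic operators keep their bounds. Hence~\eqref{eq:XY} remains valid, and the right-hand sides of~\eqref{eq:hat} now also bound $\Lip_\infty(\hat X(\xi))$ and $\Lip_\infty(\hat Y(-\xi))$. Estimating~\eqref{eq:sep} by~\eqref{eq:covG} instead of~\eqref{eq:cov} gives~\eqref{eq:claim}. Section~\ref{sec:proof} then applies unchanged and proves Theorem~\ref{th:gauss}.\qed

\end{document}
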